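\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Iw}{\mathrm{Iw}_p}
\newcommand{\Iwone}{\mathrm{Iw}^1_p}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sbar}{\bar S}
\newcommand{\Ht}{\widetilde H}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\rr}{\mathfrak r}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
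\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\pmat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title[Mod $p$ Hecke algebras by elementary means]
{An elementary proof of the dimension bound for mod $p$ Hecke algebras of $p$-power level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Truong on the mod $p$ Hecke
algebra of a projective augmented module for $\GL_2(\Q_p)$.
The first is a square-root bound for Hecke nilpotence.
The second says that the algebra is noetherian of dimension at least two
when its eigenspace has finite length.
We show that the residual automorphic forms generate the whole part of
the smooth dual on which the compact centre acts by the given character.
This lets us count at principal congruence level, where the required
estimates reduce to linear algebra.
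The argument uses neither the classification of irreducible mod $p$
representations nor Hu's bound on their invariants, and it applies to
every prime $p$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical background}

The local factors of the Hecke algebra of level one modular forms modulo
$p$ were investigated by Jochnowitz \cite{Jo82}.
Nicolas and Serre \cite{NS12} found a power series ring in two variables
at $p=2$.
For $p\ge5$, the lower bound two for the Krull dimension is due to
Bella\"iche and Khare \cite{BK15}, and to Deo \cite{De17} at higher tame
level.
Medvedovsky \cite{Me18} obtained such bounds for small primes from
estimates for Hecke nilpotence.

Truong \cite{Tr26} recently carried the nilpotence method over to abstract
automorphic forms of growing $p$-power level.
That proof counts forms with a Mahler filtration and bounds nilpotence in
a graded group algebra.
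It obtains noetherianness from the projective envelopes of \cite{PT21},
after extending scalars and modifying the action of the centre.
Its deepest input is Hu's bound for the invariants of an irreducible
representation under subgroups shrinking to a torus
\cite[Theorem 4.1]{Hu21}.
This bound rests on the classification of Barthel--Livn\'e and Breuil and
on structure theorems of Morra.

For the Hecke algebra of all of completed homology, there is another
method: one compares the Gelfand--Kirillov dimension of the module with
that of its fibre.
See Gee and Newton \cite{GN22}, who attribute the idea to Calegari and
Emerton, and Pan \cite[\S3.6]{Pan22}.
Truong's algebra is defined by a much smaller space of forms.
We show that a comparison of this kind applies to it nonetheless, and we
make the comparison by a direct count.

\subsection{The completed Hecke algebra}\label{sec:setting}

The setting is that of \cite{Tr26}, which builds on \cite{LTXZ}.
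Let $p$ be any prime and $G=\GL_2(\Q_p)$.
Let $\Iw\subseteq\GL_2(\Z_p)$ be the group of matrices with upper
triangular reduction.
Our coefficient ring $\cO$ is the valuation ring of a finite extension of
$\Q_p$, and $\F=\cO/\varpi$ is its residue field.
We fix the following data:
\begin{itemize}
\item
a \emph{projective augmented module} $\Ht$, that is, a finitely generated
projective right $\cO[[\Iw]]$-module on which the action of $\Iw$ is
extended to a continuous $\cO$-linear action of $G$;
\item
a commutative $\F$-algebra $\T$ of continuous $G$-endomorphisms of
$\Ht/\varpi$;
\item
a character $\varepsilon:\F_p^\times\times\F_p^\times\to\F^\times$,
viewed on $\Iw$ through $\smat abcd\mapsto(\bar a,\bar d)$.
\end{itemize}
Let $g=\smat abcd\in\Iw$ act on $C^0(\Z_p,\F)$ by
$(h\|_g)(z)=\varepsilon(g)h\bigl(\frac{az+b}{cz+d}\bigr)$.
The \emph{residual automorphic forms} are the elements of
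\[
\Sbar=\Hom_{\F[[\Iw]]}\bigl(\Ht/\varpi,C^0(\Z_p,\F)\bigr).
\]
Those with values in the functions on $\Z/p^r\Z$ form a
finite-dimensional $\T$-module $V_r$, and $\Sbar=\bigcup_{r\ge0}V_r$.

Let $\m$ be a maximal ideal of $\T$.
A subscript $\m$ on a $\T$-module denotes the vectors killed by a power of
$\m$.
We assume throughout that $\m$ \emph{occurs}, meaning $\Sbar_\m\ne0$.
As in \cite{Tr26}, we take $\F$ large enough that $\T/\m=\F$.
Let $A_r$ be the image of $\T$ in $\End_\F(V_{r,\m})$, and put
\[
A_\m=\varprojlim_r A_r.
\]
The nonzero $A_r$ are finite local rings with residue field $\F$.
Hence $A_\m$ is local with residue field $\F$, and its maximal ideal
$\n_\m$ has the same image as $\m$ in every $A_r$.
Finally, let $\Pi=\Hom^{\mathrm{cts}}_\F(\Ht/\varpi,\F)$, with $G$ acting
by $(gF)(x)=F(xg)$, and let $K_n=1+p^nM_2(\Z_p)$ for $n\ge1$.

\subsection{Main results}

The next two statements are Theorems 1.1 and 1.2 of \cite{Tr26}, where
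they are proved for $p\ge3$ and $p\ge5$, respectively.
Here $p$ is arbitrary.

\begin{theorem}\label{thm:A}
For some integer $b_\m$ with $1\le b_\m\le\dim_\F\Pi_\m^{K_1}$, we have
\[
\n_\m^{\,\lceil2b_\m p^{r/2}\rceil}V_{r,\m}=0\qquad(r\ge0).
\]
\end{theorem}

\begin{theorem}\label{thm:B}
Assume that the $G$-representation $\Pi[\m]$ is of finite length.
\begin{enumerate}
\item
The ring $A_\m$ is noetherian, and $\dim A_\m\ge2$.
\item
For some $c_\m>0$ and all large $q$, we have
$\dim_\F(A_\m/\n_\m^q)\ge c_\m q^2$.
\item
If $\n_\m/\n_\m^2$ has dimension at most two, then $A_\m\simeq\F[[X,Y]]$.
\end{enumerate}
\end{theorem}

Applications of Theorem \ref{thm:B} to modular curves and definite
quaternion algebras are given in \cite[\S5]{Tr26}.

Let $W$ be the subspace of $\Pi_\m$ on which the scalar matrices in $\Iw$
act through $\varepsilon$.
The new step is the equality
\[
W=\F[G]\,\Sbar_\m
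\]
of Proposition \ref{prop:generate}.
It comes from the fact that the functions $h(az+b)$ span all locally
constant $\F$-valued functions of $(a,b)\in\Z_p^2$.
As a result, $A_\m$ acts on $W^{K_n}$.
This space has dimension at least $p^{3(n-1)}$, its nilpotence exponent is
$O(p^n)$, and its socle has dimension $O(p^n)$.
The quadratic bound in Theorem \ref{thm:B} follows at once.

From \cite{Tr26} we keep the comparison of a module with its socle, the
passage from group nilpotence to Hecke nilpotence, the conjugation of
level subgroups, and the outline of the noetherianness argument.
These steps are proved again below, and other sources are credited where
they are used.

\subsection{Notation and conventions}

All dimensions of vector spaces are over $\F$.
For an ideal $\mathfrak a$, we write $M[\mathfrak a]$ for the vectors of
$M$ that it kills.
For $H\subseteq\Iw$, we write $M^{(H,\varepsilon)}$ for the
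$\varepsilon$-eigenspace of $H$.
Let $T_0$ and $Z_0$ be the groups of diagonal and of scalar matrices in
$\Iw$, and let $Z_1=Z_0\cap K_1$.
Put
\begin{gather*}
u(z)=\smat1z01,\qquad u^-(z)=\smat10z1,\qquad\alpha=\smat p001,\\
\Iwone=u(\Z_p)K_1,\qquad P=T_0\,u^-(p\Z_p),\qquad
J_r=u(p^r\Z_p)P=\pmat{\Z_p^\times}{p^r\Z_p}{p\Z_p}{\Z_p^\times}.
\end{gather*}
In particular, $\Iw=J_0=u(\Z_p)P$.

Apart from textbook algebra and the Bruhat and Iwahori decompositions, we
use two standard facts.
\begin{enumerate}
\item[(F1)]
A pro-$p$ group $H$ fixes a nonzero vector in every nonzero smooth
$\F$-representation, and the ring $\F[[H]]$ is local.
\item[(F2)]
The ring $\F[[\Iw]]$ is noetherian \cite{La65}.
By duality, every subquotient of $\Pi$ is admissible, and the
subrepresentations of $\Pi$ satisfy the descending chain condition.
\end{enumerate}

\section{Residual automorphic forms and their translates}

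We place $\Sbar_\m$ inside $W$ and compute the dimension of $W^{K_n}$.
We then show that the translates of $\Sbar_\m$ span $W$.

\subsection{The smooth dual}

Since $\Ht$ is finitely generated and projective, the
$\Iw$-representation $\Pi$ is a direct summand of a finite sum of copies
of $C^0(\Iw,\F)$, with $\Iw$ acting by right translation.
Thus $\Pi$ is the union of the finite-dimensional $\T$-modules
$\Pi^{K_n}$.
It is therefore the direct sum of its generalized Hecke eigenspaces, and
$\Pi_\m$ is a direct summand of $\Pi$ as a $G$-representation.

Frobenius reciprocity gives $\T$-linear identifications
\begin{equation}\label{eq:frobenius}
\Sbar=\Pi^{(P,\varepsilon)},\qquad V_r=\Pi^{(J_r,\varepsilon)}.
\end{equation}
Explicitly, $\phi\in\Sbar$ and $F\in\Pi^{(P,\varepsilon)}$ correspond when
$\phi(x)(z)=F(xu(z))$.
The two equivariance conditions match because
$\smat abcd u(z)\in u\bigl(\frac{az+b}{cz+d}\bigr)P$ for
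$\smat abcd\in\Iw$.
Moreover, $\phi\in V_r$ exactly when $u(p^r\Z_p)$ fixes $F$.

Since $Z_0\subseteq P$, the $G$-representation
\[
W=\Pi_\m^{(Z_0,\varepsilon)}
\]
contains $\Sbar_\m$, and so is nonzero.

\begin{lemma}\label{lem:size}
For all $n\ge1$, we have $\dim W^{K_n}\ge p^{3(n-1)}$.
\end{lemma}

\begin{proof}
Write $Z_0=\mu\times Z_1$ with $\mu$ of order $p-1$.
Then $\Pi_\m^{(\mu,\varepsilon)}$ is a nonzero direct summand of $\Pi$.
Its dual is finitely generated and projective over the local ring
$\F[[K_1]]$, hence free.
So $\Pi_\m^{(\mu,\varepsilon)}\simeq C^0(K_1,\F)^{\oplus e}$ with $e\ge1$.
The space $W^{K_n}$ consists of its $Z_1K_n$-invariants, and
$[K_1:Z_1K_n]=p^{3(n-1)}$.
\end{proof}

\subsection{Generation by residual forms}

The next lemma says that the Radon transform of $\F$-valued measures on
$\Z_p^2$ is injective.
Its proof imitates the classical one, in which the Fourier transform is
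restricted to lines.

\begin{lemma}\label{lem:radon}
The functions $(a,b)\mapsto h(az+b)$, for $z\in\Z_p$ and
$h\in C^0(\Z_p,\F)$, span $C^0(\Z_p^2,\F)$.
\end{lemma}

\begin{proof}
The linear dual of $C^0(\Z_p^2,\F)$ is $\F[[\Z_p^2]]=\F[[X,Y]]$, where
evaluation at $(a,b)$ corresponds to $(1+X)^a(1+Y)^b$.
Suppose that $f\in\F[[X,Y]]$ kills all the given functions.
Then its pushforward along $(a,b)\mapsto az+b$ is zero for every $z$, that
is,
\[
f\bigl((1+Y)^z-1,\,Y\bigr)=0\qquad(z\in\Z_p).
\]
Thus $f$ is divisible by each of the infinitely many pairwise
nonassociate primes $X+1-(1+Y)^z$ of the factorial ring $\F[[X,Y]]$.
Hence $f=0$.
\end{proof}

\begin{proposition}\label{prop:generate}
We have $W=\F[G]\,\Sbar_\m$.
\end{proposition}

\begin{proof}
We claim that $C=\Pi_\m$ satisfies
\begin{equation}\label{eq:span}
C^{(Z_0,\varepsilon)}=\sum_{z\in\Z_p}u(z)\,C^{(T_0,\varepsilon)}.
\end{equation}
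This property of an $\Iw$-representation $C$ passes to direct sums and
direct summands, so it suffices to treat $C=C^0(\Iw,\F)$.
The Iwahori decomposition gives coordinates
\[
g=u^-(c)\pmat ab01\pmat d00d,\qquad
a,d\in\Z_p^\times,\quad b\in\Z_p,\quad c\in p\Z_p,
\]
on $\Iw$.
The space $C^{(Z_0,\varepsilon)}$ consists of the functions
$\varepsilon(g)f(a,b,c)$ with $f$ locally constant.
Right multiplication by $T_0$ does not change $b$ or $c$.
Hence $C^{(T_0,\varepsilon)}$ contains $\varepsilon(g)h(b)k(c)$ for all
locally constant $h$ and $k$.
The translate of this function by $u(z)$ is $\varepsilon(g)h(az+b)k(c)$.
By Lemma \ref{lem:radon}, restricted to $\Z_p^\times\times\Z_p$, these
translates span $C^{(Z_0,\varepsilon)}$.
This proves \eqref{eq:span}.

Now let $v\in\Pi_\m^{(T_0,\varepsilon)}$.
By smoothness, $u^-(p^{j+1}\Z_p)$ fixes $v$ for some $j$.
Then $u^-(p\Z_p)$ fixes $\alpha^jv$, and $T_0$ still acts on this vector
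through $\varepsilon$.
So $\alpha^jv\in\Sbar_\m$ by \eqref{eq:frobenius}.
Together with \eqref{eq:span}, this gives the proposition.
\end{proof}

\begin{corollary}\label{cor:action}
The action of $\T$ on $W$ factors through a faithful action of $A_\m$
commuting with $G$, and $W[\n_\m^q]=W[\m^q]$ for all $q\ge1$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:generate}, $W$ is the increasing union of the
spaces $\F[G]V_{r,\m}$.
Since $\T$ commutes with $G$, it acts on the $r$-th space through a
faithful action of $A_r$.
Pass to the limit, and recall that $\m$ and $\n_\m$ have the same image in
$A_r$.
\end{proof}

\section{Nilpotence estimates}

In this section, we prove Theorem \ref{thm:A} and its analogue for
$W^{K_n}$.
The space $\Pi_\m^{K_1}$ is finite-dimensional, and nonzero by (F1).
Its $\m$-adic filtration drops in dimension at each step until it reaches
zero.
We can therefore fix $b_\m$ with
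\[
\m^{b_\m}\Pi_\m^{K_1}=0,\qquad 1\le b_\m\le\dim\Pi_\m^{K_1}.
\]
In the next lemma, a tensor product replaces the group algebra
calculation of \cite[Lemma 3.2]{Tr26}.
The closing induction is that of \cite[Lemma 3.1]{Tr26}.

\begin{lemma}\label{lem:tensor}
Let $H_1,\ldots,H_k$ be open subgroups of $K_1$ of index at most $N$,
where $k\ge1$.
If $v\in\Pi_\m$ is fixed by $H_1\cap\cdots\cap H_k$, then
$\m^{b_\m kN}v=0$.
\end{lemma}

\begin{proof}
Say that a $K_1$-representation $M$ has \emph{height at most $t$} if there
are subrepresentations
\[
0=F_{-1}\subseteq F_0\subseteq\cdots\subseteq F_{t-1}=M
\]
with $K_1$ acting trivially on each $F_j/F_{j-1}$.
This property passes to subquotients.
By (F1), each $\F[K_1/H_i]$ has height at most $N$.
The filtration by the subspaces
$\sum_{j_1+\cdots+j_k=j}F_{j_1}\otimes\cdots\otimes F_{j_k}$ shows that
$\bigotimes_i\F[K_1/H_i]$ has height at most $k(N-1)+1\le kN$.
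The tensor product of the identity cosets generates a copy of
$\F[K_1/\bigcap_iH_i]$, and this maps onto $\F[K_1]v$.
So $\F[K_1]v$ has a filtration as above with $t=kN$.

Suppose that $\m^{b_\m j}F_{j-1}=0$.
As $\T$ commutes with $K_1$, the space $\m^{b_\m j}F_j$ lies in
$\Pi_\m^{K_1}$, and therefore $\m^{b_\m(j+1)}F_j=0$.
The lemma follows by induction from $j=0$.
\end{proof}

We apply this to stabilizers of points of $\mathbb P^1(\Z/p^n\Z)$.
They have index at most $p^{n-1}$ in $K_1$, because $K_1$ preserves each
fibre of the reduction map to $\mathbb P^1(\F_p)$.
A matrix fixing the points $0$ and $\infty$ is diagonal modulo $p^n$.
If it also fixes $1$, it is scalar modulo $p^n$.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $v\in V_{r,\m}$ and $s=\lfloor r/2\rfloor$.
By \eqref{eq:frobenius}, the group
\[
\alpha^{-s}J_r\alpha^s
=\pmat{\Z_p^\times}{p^{r-s}\Z_p}{p^{s+1}\Z_p}{\Z_p^\times}
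\]
acts on $\alpha^{-s}v$ through $\varepsilon$.
Since $r-s\le s+1$, every element of $K_1$ that is diagonal modulo
$p^{s+1}$ fixes $\alpha^{-s}v$.
By Lemma \ref{lem:tensor} with $k=2$ and $N=p^s$, the ideal
$\m^{2b_\m p^s}$ kills $\alpha^{-s}v$, and hence kills $v$.
Finally, $p^s\le p^{r/2}$, and $\m$ and $\n_\m$ have the same image in
$A_r$.
\end{proof}

\begin{corollary}\label{cor:nilpotence}
For all $n\ge1$, we have $\n_\m^{3b_\m p^{n-1}}W^{K_n}=0$.
\end{corollary}

\begin{proof}
The elements of $K_1$ that are scalar modulo $p^n$ form the group
$Z_1K_n$, which acts trivially on $W^{K_n}$.
Apply Lemma \ref{lem:tensor} with $k=3$ and $N=p^{n-1}$, and then
Corollary \ref{cor:action}.
\end{proof}

\section{Finiteness and dimension of the completed Hecke algebra}

We now prove Theorem \ref{thm:B}, treating noetherianness, dimension, and
the power series presentation in turn.
Assume that $\Pi[\m]$ has finite length.
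Its subrepresentation $W[\m]$ then has finite length too.

\subsection{Noetherianness}

Following \cite[\S4.2]{Tr26}, we apply an exact functor to $W$ and use
Nakayama's lemma.
We take the functor from an injective hull among \emph{all}
$\F[G]$-modules.
This choice requires no local finiteness, central character, or absolute
irreducibility.

\begin{proposition}\label{prop:noetherian}
The ring $A_\m$ is a complete noetherian local ring.
\end{proposition}

\begin{proof}
By (F2), we can choose $t_1,\ldots,t_s\in\m$ whose common kernel on $W$ is
minimal among all such finite families.
This kernel is then $W[\m]$.
The $t_i$ are nilpotent in each $A_r$, so $X_i\mapsto t_i$ defines a
homomorphism
\[
R=\F[[X_1,\ldots,X_s]]\longrightarrow A_\m.
\]
It suffices to prove that $A_\m$ is a finite $R$-module.

Let $\iota:W\hookrightarrow E$ be an injective hull of the abstract
$\F[G]$-module $W$.
Let $A_\m$ act on $M=\Hom_G(W,E)$ by precomposition.
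By Corollary \ref{cor:action}, the map $a\mapsto\iota\circ a$ embeds
$A_\m$ in $M$.
As $R$ is noetherian, we need only show that $M$ is finite over $R$.

Put $\rr=(X_1,\ldots,X_s)$.
The $t_i$ give an exact sequence $0\to W[\m]\to W\to W^{\oplus s}$.
Applying the exact functor $\Hom_G(-,E)$, we obtain
\[
M/\rr M\simeq\Hom_G(W[\m],E).
\]
Let $\tau$ be a composition factor of $W[\m]$.
Every irreducible submodule of $E$ meets $W$ nontrivially, and so lies in
$W$.
Thus $\Hom_G(\tau,E)=\Hom_G(\tau,W)$.
Evaluation at a nonzero vector of $\tau^{K_1}$ embeds this space in
$W^{K_1}$.
It follows that $M/\rr M$ is finite-dimensional.

An element of $\rr^qM$ vanishes on $W[\m^q]$, and these subspaces exhaust
$W$.
Hence $\bigcap_q\rr^qM=0$.
Over the $\rr$-adically complete ring $R$, a separated module that is
finite modulo $\rr$ is finite \cite[Theorem 8.4]{Ma86}.
\end{proof}

\subsection{Congruence invariants and the dimension bound}

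It remains to bound the socle $W[\m]^{K_n}$ of $W^{K_n}$.
That the $K_n$-invariants of an irreducible admissible representation have
dimension $O(p^n)$ is known from work of Pa\v{s}k\=unas \cite{Pa10} and
Morra \cite{Mo13}, which uses the classification.
We give a direct proof.
It splits the representation along the two halves of the Bruhat--Tits
tree, as in Colmez's work \cite{Co10}, and shortens an argument of
Gro{\ss}e-Kl\"onne \cite[Lemma 2.1 and Theorem 3.2]{GK14}.

\begin{proposition}\label{prop:local}
Let $\tau$ be an irreducible admissible smooth $\F$-representation of $G$,
and let $\delta=\dim\tau^{\Iwone}$.
Then
\[
\dim\tau^{K_n}\le\delta\,(p+1)\,p^{n-1}\qquad(n\ge1).
\]
\end{proposition}

\begin{proof}
Put $U=\tau^{\Iwone}$, $w=\smat0110$, and $\beta=w\alpha=\smat01p0$.
The matrix $\beta$ normalizes $\Iw$ and $\Iwone$.
So $U$ is stable under $\Iw$, and we have $\beta U=U$ and $wU=\alpha U$.
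Define
\[
L_j=\F[\Iw]\,\alpha^jU\quad(j\in\Z),\qquad L=\sum_{j\ge0}L_j.
\]
The space $U$ is nonzero by (F1), so it generates $\tau$.
The affine Bruhat decomposition
$G=\bigcup_{j,k\in\Z}\Iw\,\alpha^j\beta^k\,\Iw$ gives
$\tau=\sum_{j\in\Z}L_j$.
Since $\beta\alpha^j=\alpha^{-j}\beta^{2j+1}$, we have
$\beta L_j=L_{-j}$.
Therefore
\begin{equation}\label{eq:halves}
\tau=L+\beta L,\qquad\beta^2L=L.
\end{equation}

Let $j\ge0$.
From $\Iw=u(\Z_p)P$ and $\alpha^{-j}P\alpha^j\subseteq\Iw$, we get
$L_j=\F[u(\Z_p)]\,\alpha^jU$.
Moreover, $u(p^j\Z_p)$ fixes $\alpha^jU$ pointwise.
Thus $L_j$ is finite-dimensional and has $\delta$ generators over the
polynomial ring $\F[x]$, where $x$ acts as $u(1)$.

We claim that $L_0\subseteq L_1\subseteq L_2\subseteq\cdots$.
For $v\in U$, the vector
\[
v+\sum_{c=1}^{p-1}u^-(c)v
\]
is fixed by $u^-(\Z_p)K_1=w\Iwone w$, so it lies in $wU\subseteq L_1$.
For $1\le c\le p-1$, we have $u^-(c)\in\Iw w\Iw$, and so
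$u^-(c)v\in L_1$.
Hence $v\in L_1$, which proves $U\subseteq\F[u(\Z_p)]\,\alpha U$.
Applying $\alpha^j$ gives
$\alpha^jU\subseteq\F[u(p^j\Z_p)]\,\alpha^{j+1}U\subseteq L_{j+1}$, and
the claim follows.

Let $Q$ be a quotient of the $\F[x]$-module $L$, and let $Q_j$ be the
image of $L_j$.
For $m\ge1$, the kernel and cokernel of $x^m-1$ on the finite-dimensional
space $Q_j$ have the same dimension.
This dimension is at most $\delta m$, since the cokernel has $\delta$
generators over $\F[x]/(x^m-1)$.
As $Q$ is the increasing union of the $Q_j$, we obtain
\begin{equation}\label{eq:fixed}
\dim Q^{u(m)}\le\delta m.
\end{equation}

By \eqref{eq:halves}, $\tau/\beta L$ is a quotient of $L$, and $\beta$
carries it bijectively onto $\tau/L$.
Also $\beta u(p^{n-1})\beta^{-1}=u^-(p^n)\in K_n$.
Two applications of \eqref{eq:fixed} now give
\begin{align*}
\dim\tau^{K_n}
&\le\dim L^{K_n}+\dim(\tau/L)^{K_n}\\
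&\le\dim L^{u(p^n)}+\dim(\tau/\beta L)^{u(p^{n-1})}
\le\delta p^n+\delta p^{n-1}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}\,\textup{(1)} and \textup{(2)}]
The composition factors of $W[\m]$ are admissible by (F2).
Summing Proposition \ref{prop:local} over them, we find $C>0$ with
\[
\dim W[\m]^{K_n}\le Cp^{n-1}\qquad(n\ge1).
\]
Given $q\ge3b_\m$, choose $n\ge1$ such that
$3b_\m p^{n-1}\le q<3b_\m p^n$.
Let $D$ be the linear dual of $W^{K_n}$.
It is a module over $A_\m/\n_\m^q$ by Corollary \ref{cor:nilpotence}, and
$D/\n_\m D$ is dual to $W[\m]^{K_n}$ by Corollary \ref{cor:action}.
By Nakayama's lemma, $D$ has at most $Cp^{n-1}$ generators.
Lemma \ref{lem:size} therefore gives
\[
p^{3(n-1)}\le\dim D\le Cp^{n-1}\dim_\F(A_\m/\n_\m^q),
\]
and so
\[
\dim_\F(A_\m/\n_\m^q)\ge\frac{p^{2(n-1)}}{C}
\ge\frac{q^2}{9\,b_\m^2\,p^2\,C}.
\]
This is (2).
By Proposition \ref{prop:noetherian}, $A_\m$ is noetherian.
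For large $q$, the left side is then a polynomial in $q$ whose degree is
the Krull dimension of $A_\m$ \cite[Theorem 11.14]{AM69}.
This proves (1).
\end{proof}

\subsection{The power series presentation}

\begin{proof}[Proof of Theorem \ref{thm:B}\,\textup{(3)}]
By Proposition \ref{prop:noetherian}, $A_\m$ is a complete noetherian
local $\F$-algebra with residue field $\F$.
Two elements spanning $\n_\m/\n_\m^2$ thus define a surjection
$\F[[X,Y]]\to A_\m$.
Proper quotients of the two-dimensional domain $\F[[X,Y]]$ have smaller
dimension, so (1) forces this map to be injective.
It is continuous for the inverse-limit topology on $A_\m$, hence a
homeomorphism by compactness.
\end{proof}

\begin{remark}
Proposition \ref{prop:generate} also identifies $A_\m$, with no
finite-length hypothesis.
We have $V_{r,\m}\subseteq W^{K_{r+1}}$, and each $W^{K_n}$ lies in some
$\F[G]V_{r,\m}$.
So $A_\m$ is the inverse limit of the images of $\T$ in
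$\End_\F(W^{K_n})$.
In particular, it depends on $\varepsilon$ only through
$\varepsilon|_{Z_0}$.
\end{remark}

\end{document}
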